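\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Curves without points of small degree:\\ the Weil bound is sharp up to logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth, projective, absolutely irreducible curve over $\F_q$ with no points of degree smaller than $n$ has genus greater than $\frac12 q^{(n-1)/2}$. We construct such curves of genus at most $C(n\log q)^{1+\varepsilon}q^{(n-1)/2}$, where $C$ depends only on $\varepsilon>0$ and on the characteristic. We also prove the bound $6n^2q^{\lfloor n/2\rfloor}$, which is uniform in the characteristic.
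\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. By a curve over $\F_q$ we mean a smooth, projective, absolutely irreducible one, and by a point of degree $d$ we mean a place of degree $d$ of its function field. For $n\geq 2$ let $g_q(n)$ be the least genus of a curve over $\F_q$ with no points of degree smaller than $n$. Such a curve has no $\F_{q^{n-1}}$-rational points, so the Weil inequality
$$\big|\#X(\F_{q^d})-q^d-1\big|\leq 2gq^{d/2}$$
for a curve $X$ of genus $g$ gives
\begin{equation}\label{weil}
g_q(n)>\tfrac12\, q^{(n-1)/2}.
\end{equation}

The known upper bounds are roughly the square of this quantity. Howe, Lauter and Top \cite{HLT} report an unpublished theorem of Clark and Elkies, according to which $g_p(n)\leq C_p\,np^n$. Stirpe \cite{St} removed the factor $n$ by counting ray class fields and obtained
\begin{equation}\label{stirpe}
g_q(n)\leq C_p\,q^n.
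\end{equation}
To our knowledge this is the best published estimate for general $n$. The case $n=2$, that of pointless curves, has a literature of its own, which is surveyed in \cite{Po}. In particular Yekhanin \cite{Ye} found pointless curves of genus $q^{2/3+o(1)}$ over a sparse sequence of fields. Anbar and Stichtenoth \cite{AS} showed that, for given $q$ and $n$, curves without points of degree smaller than $n$ exist in every sufficiently large genus.

We show that (\ref{weil}) is sharp up to little more than one logarithm of the genus.

\begin{theorem}\label{main}
For every prime $p$ there is a constant $C_p$ with the following property. Let $q$ be a power of $p$, let $n\geq2$ and put $m=n\log_p q$. Then
$$g_q(n)\leq C_p\; m\,p^{9\sqrt{\log_p m}}\;q^{(n-1)/2}.$$
In particular $g_q(n)\leq C_{p,\varepsilon}\,(n\log q)^{1+\varepsilon}q^{(n-1)/2}$ for every $\varepsilon>0$.
\end{theorem}

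At the price of a second factor $n$ the construction becomes explicit and the constant becomes absolute.

\begin{theorem}\label{uniform}
For every prime power $q$ and every $n\geq 2$ we have
$$g_q(n)\leq 6n^2q^{\lfloor n/2\rfloor}.$$
If $n$ is odd or $q$ is a square, then
$$\tfrac12\,q^{(n-1)/2}<g_q(n)\leq 24n^2\,q^{(n-1)/2}.$$
\end{theorem}

Thus for each fixed odd $n$ we obtain the exact order of magnitude of $g_q(n)$ as $q$ runs over all prime powers. One may also fix the genus and ask how large the least degree of a point can be.

\begin{cor}\label{every}
Let $\mu_q(g)$ be the maximum, over all curves of genus $g$ over $\F_q$, of the least degree of a point. For fixed $q$ and $g\to\infty$ through all integers,
$$2\log_q g-(2+o(1))\log_q\log_q g\;\leq\;\mu_q(g)\;<\;2\log_q g+3 .$$
\end{cor}

We do not decide whether $g_q(n)=O(q^{n/2})$ for fixed $q$: a factor $n^{1+o(1)}$ remains between (\ref{weil}) and Theorem \ref{main}. See Remark \ref{gap}.

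As in \cite{St}, our curves are abelian covers of the projective line, twisted by the degree map. We replace the counting of split places by an exact obstruction. In an imaginary quadratic order of large discriminant every element of small norm is rational, so split primes of small norm are not principal. Fiori \cite{Fi} used this classical fact to find Galois number fields $L$ whose least completely split prime is at least $(\log|\mathrm{disc}\,L|)^{2+o(1)}$, and our starting point is the function field analogue of his examples. These fields still have many places of small degree, lying over the inert primes. Our task is to remove those places at small cost.

Section 2 collects the facts we need from class field theory. In Section 3 we introduce ring class fields and prove Theorem \ref{uniform}. Theorem \ref{main} and Corollary \ref{every} are proved in Section 4. The last section gives some numerical values for $q=2$.

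\section{Background and notation}

We write $K=\F_q(t)$ and $\cO=\F_q[t]$. The finite places of $K$ are identified with the monic irreducible polynomials of $\cO$, and the remaining place is denoted by $\infty$. The divisor of $z\in K^*$ is denoted by $(z)$. For class field theory we refer to \cite{AT} and \cite[Chapter 9]{Ro}.

\begin{defin}
Let $L/K$ be a finite extension with constant field $\F_q$ and let $Q$ be a place of $L$ of degree $d$. The \emph{norm} of $Q$ is the polynomial $F=P^{d/\deg P}$ if $Q$ lies over the finite place $P$, and $F=1$ if $Q$ lies over $\infty$.
\end{defin}

In both cases $\deg F\leq d$. All our curves come from the next lemma. The choice of the elements $\gamma_i$ amounts to the choice of a twist, as in \cite[Section 3]{St}.

\begin{lemma}\label{cft}
Let $W_1,W_2\in\cO$ be coprime and nonconstant. For $i=1,2$ let $U_i$ be a subgroup of $(\cO/W_i\cO)^*$ of index $D_i$ containing $\F_q^*$, and let $\gamma_i\in(\cO/W_i\cO)^*$. Then there is an abelian extension $L/K$ of degree $D_1D_2$, with constant field $\F_q$ and genus
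\begin{equation}\label{genus}
g_L\leq\tfrac12\,D_1D_2\deg(W_1W_2),
\end{equation}
which has the following property. If $F$ is the norm of a place of $L$ of degree $d$ and $F$ is prime to $W_i$, then the class of $F$ modulo $W_i$ lies in $\gamma_i^d\,U_i$.
\end{lemma}

\begin{proof}
Put $G_i=(\cO/W_i\cO)^*/U_i$. A divisor of $K$ of degree $d$ prime to $W_i$ has the form $(z)+d\infty$, where $z$ is a unit at the places dividing $W_i$ and is unique up to $\F_q^*$. The rule
$$\psi_i\big((z)+d\infty\big)=z\gamma_i^{-d}\,U_i$$
defines a homomorphism onto $G_i$ which is trivial on the divisors $(z)$ with $z\equiv1 \bmod W_i$. By the existence theorem $\psi_i$ is the Artin map of an abelian extension $L_i/K$ with group $G_i$ and conductor dividing $W_i$. Let $L=L_1L_2$. By the Chinese remainder theorem $(\psi_1,\psi_2)$ maps the divisors of degree zero prime to $W_1W_2$ onto $G_1\times G_2$. Hence $\mathrm{Gal}(L/K)=G_1\times G_2$. The Artin symbol of a divisor of degree zero fixes the constants, so the constant field of $L$ is $\F_q$.

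Every character of $\mathrm{Gal}(L/K)$ has conductor dividing $W_1W_2$. The conductor-discriminant formula and the Hurwitz formula give
$$2g_L-2\leq D_1D_2\big(\deg(W_1W_2)-2\big),$$
and (\ref{genus}) follows.

Finally let $Q$ be a place of $L$ of degree $d$ whose norm $F$ is prime to $W_i$. Let $P$ be the place of $K$ below $Q$, finite or not, and put $f=d/\deg P$. Then $P$ is unramified in $L_i$ and its residue degree there divides $f$, so $\psi_i(fP)$ is trivial. Since $fP=(F)+d\infty$ as divisors, this says that $F\in\gamma_i^dU_i$.
\end{proof}

We also use the prime polynomial theorem for arithmetic progressions (see \cite[Theorem 4.8]{Ro}), with the dependence on the modulus made explicit.

\begin{lemma}\label{dirichlet}
Let $W$ be a polynomial over $\F_q$ of degree $w\geq1$. Every invertible class modulo $W$ contains at least
$$\frac1k\big(q^{k-w}-(w+2)q^{k/2}\big)$$
monic irreducible polynomials of degree $k$.
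\end{lemma}

\begin{proof}
For a character $\chi$ modulo $W$ consider the sum of $\Lambda(F)\chi(F)$ over the monic $F$ of degree $k$, where $\Lambda$ is the von Mangoldt function. If $\chi$ is trivial the sum differs from $q^k$ by at most $w$. Otherwise its absolute value is at most $(w-1)q^{k/2}$ by Weil's theorem. There are fewer than $q^w$ characters, so by orthogonality the sum of $\Lambda(F)$ over the given class is at least $q^{k-w}-wq^{k/2}$. Proper prime powers contribute at most $\sum_{1\leq e\leq k/2}q^e<2q^{k/2}$.
\end{proof}

A curve over $\F_q$ has no points of degree smaller than $n$ exactly when it has no $\F_{q^d}$-rational points for any $d<n$. Extension of the constants preserves the genus, so
\begin{equation}\label{base}
g_{q^c}(n)\leq g_q\big(c(n-1)+1\big)\qquad\text{for all } c\geq1.
\end{equation}

\section{Ring class fields}

Put $x=t^2-t$ and $\cR=\F_q[x]$. In every characteristic $K/\F_q(x)$ is a separable quadratic extension, with involution $t\mapsto1-t$, and $\cO=\cR\oplus\cR t$. For $F=A+Bt$ with $A,B\in\cR$ we write
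$$\beta(F)=B.$$
We keep $\deg$ for the degree in $t$ and write $\deg_x$ for the degree in $x$. Since $\deg A$ is even and $\deg(Bt)$ is odd,
\begin{equation}\label{degree}
2\deg_x\beta(F)+1\leq\deg F\qquad\text{whenever }\beta(F)\neq0.
\end{equation}

For a nonconstant $M\in\cR$ let $U_M$ be the subgroup $(\cR/M\cR)^*$ of $(\cO/M\cO)^*$. It plays the role of the congruence subgroup defining the ring class field of the order $\cR+M\cO$.

\begin{lemma}\label{short}
Let $\deg_xM=k$ and let $F\in\cO$ have its class in $U_M$. Then $M$ divides $\beta(F)$. If moreover $\deg F\leq2k$, then $F\in\cR$.
\end{lemma}

\begin{proof}
We have $F\in\cR+M\cO=\cR\oplus M\cR t$, which is the first assertion. The second follows from (\ref{degree}).
\end{proof}

The second modulus will be built from a prime of $\cR$ which splits in $\cO$.

\begin{defin}
An element $\xi$ of degree $s\geq3$ over $\F_q$ is \emph{split} if the roots $\tau_1$ and $\tau_2=1-\tau_1$ of $T^2-T-\xi$ lie in $\F_{q^s}$. We then denote by $v\in\cR$ the minimal polynomial of $\xi$, written in the variable $x$, and by $\pi_1,\pi_2\in\cO$ the minimal polynomials of $\tau_1,\tau_2$.
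\end{defin}

\begin{lemma}\label{split}
For $s\geq3$ the number of split elements of degree $s$ is greater than $\frac12q^s-2q^{\lfloor s/2\rfloor}$, and in particular it is positive. For each of them:
\begin{enumerate}[\rm(a)]
\item $v=\pi_1\pi_2$ with $\pi_1\neq\pi_2$, and $F\mapsto(F(\tau_1),F(\tau_2))$ identifies $\cO/v\cO$ with $\F_{q^s}\times\F_{q^s}$;
\item $F(\tau_1)=F(\tau_2)$ for all $F\in\cR$;
\item $\beta(\pi_i^f)\neq0$ for $i=1,2$ and all $f\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\tau\mapsto\tau^2-\tau$ takes at least $q^s/2$ values on $\F_{q^s}$, and fewer than $2q^{\lfloor s/2\rfloor}$ elements lie in proper subfields. The difference of these numbers is nonnegative because $q^{\lceil s/2\rceil}\geq4$.

Both $\tau_i$ have degree $s$, since $\xi\in\F_q(\tau_i)$. If $\tau_2=\tau_1^{q^j}$, then $\xi^{q^j}=\xi$, so $s$ divides $j$ and $\tau_2=\tau_1$. This gives $2\tau_1=1$, which is impossible for an element of degree $s$. So $\pi_1$ and $\pi_2$ are distinct factors of the monic polynomial $v$, which has degree $2s$ in $t$. This proves (a). Part (b) holds because $x$ takes the value $\xi$ at both points. Part (c) follows, because $\pi_i^f$ vanishes at exactly one of them.
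\end{proof}

\begin{prop}\label{simple}
Let $n\geq2$ and $k=\lfloor n/2\rfloor$. Let $s\geq3$ and let $\ell\geq n$ be a divisor of $q^s-1$. Then $K$ has an abelian extension of degree $D=(q+1)q^{k-1}\ell$, with constant field $\F_q$ and genus at most $(k+s)D$, which has no places of degree smaller than $n$.
\end{prop}

\begin{proof}
The map $\tau\mapsto\tau^2-\tau$ is not injective on $\F_q$, so it misses some $a\in\F_q$. Then $x-a$ is irreducible in $\cO$. Put $M=(x-a)^k$. The index of $U_M$ is
$$\frac{(q^2-1)q^{2k-2}}{(q-1)q^{k-1}}=(q+1)q^{k-1}.$$
Choose a split element of degree $s$ and a generator $\zeta$ of $\F_{q^s}^*$. We apply Lemma \ref{cft} with $(W_1,U_1,\gamma_1)=(M,U_M,1)$ and
$$W_2=v,\qquad U_2=\{(y_1,y_2):\ y_2/y_1\in(\F_{q^s}^*)^\ell\},\qquad\gamma_2=(1,\zeta).$$
The field $L$ obtained has the stated degree, and its genus is at most $(k+s)D$ by (\ref{genus}).

Suppose that $L$ has a place of degree $d<n$, with norm $F$. If $F$ is prime to $M$, then $F\in U_M$ and $\deg F\leq n-1\leq2k$, so $F\in\cR$ by Lemma \ref{short}. Otherwise $F$ is a power of $x-a$, and again $F\in\cR$. By Lemma \ref{split}(c) the place does not lie over $\pi_1$ or $\pi_2$. Hence $F$ is prime to $v$ and $F\in\gamma_2^dU_2$. As $F(\tau_1)=F(\tau_2)$, the element $\zeta^d$ is an $\ell$-th power. Thus $\ell$ divides $d$, contrary to $1\leq d<n\leq\ell$.
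\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Choose $\ell\in\{n,n+1\}$ prime to $p$. The order of $q$ modulo $\ell$ is at most $n$. Let $s$ be the least multiple of this order with $s\geq3$, so that $s\leq n+2$. Proposition \ref{simple} gives
$$g_q(n)\leq\tfrac32(n+1)\big(\tfrac32n+2\big)q^{\lfloor n/2\rfloor}\leq6n^2q^{\lfloor n/2\rfloor}.$$
For odd $n$ the exponent is $(n-1)/2$. If $q=r^2$, then (\ref{base}) gives $g_q(n)\leq g_r(2n-1)\leq24n^2r^{n-1}$. The lower bound is (\ref{weil}).
\end{proof}

\section{A refinement of Stirpe's bound}

In Proposition \ref{simple} the modulus $v$ multiplies the degree by about $n$, and it serves only to exclude the norms lying in $\cR$. We now make it do part of the work of $M$ as well. Prescribing $F$ modulo $v$ costs a factor $q^{2s}$ in the degree. Once this is done, the group of classes $1+vz$ modulo $v^2$ is additive, so any linear condition on $F$ modulo $v^2$ costs only a further factor $q$. We shall see that $O(\sqrt s)$ such conditions allow us to lower $\deg_xM$ by almost $2s$, which nearly cancels the factor $q^{2s}$.

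The control of a linear form modulo $v^2$ by a congruence modulo $v$ is familiar from the girth estimate of Lubotzky, Phillips and Sarnak \cite{LPS}. The sets $I$ and $J$ below are the baby steps and giant steps of Shanks \cite{Sh}.

Until the end of the proof of Proposition \ref{refined}, $q$ is fixed and $n$ is sufficiently large in terms of $q$. We set
\begin{equation}\label{param}
h=\Big\lceil\sqrt{2\log_qn}\,\Big\rceil+1,\qquad s=h^2,\qquad k=\lfloor n/2\rfloor-2s+h.
\end{equation}
As $n\to\infty$ we have
\begin{equation}\label{sizes}
q^h=n^{o(1)},\qquad q^s/n^2\to\infty,\qquad s=O(\log n),\qquad k\sim n/2.
\end{equation}
In particular we may assume $h\geq6$, $k\geq2s$ and $3k\geq n$. Let
$$I=\{0,1,\ldots,h-1\},\qquad J=\{j\in h\mathbb{Z}:\ 2k<j\leq n+h-2\}.$$
These sets are disjoint. Since $n+h-2-2k<4s=4h^2$, we have $|J|\leq4h$ and so $|I\cup J|\leq5h$.

\begin{lemma}\label{xi}
There is a split element $\xi$ of degree $s$ such that $\xi^d\neq1$ for $1\leq d<n$, and such that the powers $\xi^e$ with $e\in I\cup J$ are linearly independent over $\F_q$.
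\end{lemma}

\begin{proof}
The first condition excludes fewer than $n^2$ elements. An element violating the second is a root of one of fewer than $q^{5h}$ nonzero polynomials of degree less than $n+h$. So at most $n^2+(n+h)q^{5h}$ elements are excluded. This is $o(q^s)$ by (\ref{sizes}), and we conclude by Lemma \ref{split}.
\end{proof}

Fix such a $\xi$, with the associated $v$, $\tau_i$ and $\pi_i$. Let $E=\cR/v^2\cR$. This is a local ring with $q^{2s}$ elements, and $x\mapsto\xi$ identifies its residue field with $\F_{q^s}$. By Hensel's lemma $\tau_1$ and $\tau_2$ lift to roots $t_1,t_2\in E$ of $T^2-T-x$, and $\theta=t_1-t_2$ is a unit. Therefore $F\mapsto(F(t_1),F(t_2))$ identifies $\cO/v^2\cO$ with $E\times E$, and
\begin{equation}\label{diff}
F(t_1)-F(t_2)=\theta\,\beta(F)\qquad\text{in }E.
\end{equation}

Each $y\in E$ has a unique representative of degree less than $2s$ in $x$. Let $\rho(y)\in\F_q$ be its coefficient of $x^{2s-1}$. The bilinear form $\rho(yy')$ on $E$ is nondegenerate: if the representative of $y\neq0$ has degree $e$, then $\rho(yx^{2s-1-e})\neq0$.

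We now choose $M$. Condition (a) below is the essential one, while (b) and (c) deal with the ramified places.

\begin{lemma}\label{modulus}
There is a monic irreducible $M\in\cR$ with $\deg_xM=k$, prime to $v$, such that:
\begin{enumerate}[\rm(a)]
\item the linear form $\lambda(y)=\rho\big(y/(\theta M)\big)$ on $E$ satisfies $\lambda(x^i)=0$ for $i\in I$ and $\lambda(x^j)=1$ for $j\in J$;
\item $M$ divides neither $\beta(\pi_1^f)$ nor $\beta(\pi_2^f)$ when $1\leq f<n/s$;
\item no monic divisor $P\in\cO$ of $M$ with $\deg P=k$ satisfies $P(\tau_2)=\pm\xi^kP(\tau_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{xi} the elements $x^e$ with $e\in I\cup J$ are linearly independent in $E$. Hence the system
$$\rho(ux^i)=0\quad(i\in I),\qquad\rho(ux^j)=1\quad(j\in J)$$
has at least $q^{2s-5h}$ solutions $u\in E$. The ring $E$ has $q^s$ nonunits and $s>5h$, so at least $\frac12q^{2s-5h}$ solutions are units. Condition (a) holds when $M\equiv(\theta u)^{-1}\bmod v^2$ for one of these. By Lemma \ref{dirichlet}, applied in $\cR$, and by (\ref{sizes}), each such class contains at least $q^{k-2s}/(2k)$ monic irreducible polynomials of degree $k$ in $x$. So at least
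\begin{equation}\label{count}
\frac{q^{k-5h}}{4k}
\end{equation}
polynomials $M$ satisfy (a).

Each polynomial $\beta(\pi_i^f)$ in (b) is nonzero by Lemma \ref{split}(c), and its degree in $x$ is less than $n/2<2k$ by (\ref{degree}). It therefore has at most one monic irreducible factor of degree $k$ in $\cR$. Thus (b) excludes at most $2n$ polynomials $M$.

Since $k\geq2s$, every class of $\cO/v\cO$ contains exactly $q^{k-2s}$ monic polynomials of degree $k$. So at most $2q^{k-s}$ monic $P$ of degree $k$ satisfy the relation in (c). Each of them divides at most one $M$, because distinct monic irreducible elements of $\cR$ generate the unit ideal. Thus (c) excludes at most $2q^{k-s}$ polynomials $M$.

By (\ref{sizes}) we have $kq^{5h}=n^{1+o(1)}=o(q^s)$. Hence (\ref{count}) exceeds $2n+2q^{k-s}$ for large $n$.
\end{proof}

Fix such an $M$. Put $\gamma=(1,x)\in(E\times E)^*$.

\begin{lemma}\label{key}
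There is a subgroup $U$ of $(\cO/v^2\cO)^*=(E\times E)^*$, containing $\F_q^*$ and of index at most $q^{2s+5h}$, with the following property. If $1\leq d<n$ and $F\in\cO$ is a polynomial of degree at most $d$ whose class lies in $\gamma^dU$, then
\begin{enumerate}[\rm(a)]
\item $F(\tau_2)=\xi^dF(\tau_1)\neq0$;
\item $M$ does not divide $\beta(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $\F_q$-subspaces
\begin{align*}
Z_1&=\{z\in vE:\ \lambda(x^iz)=0\text{ for all }i\in I\},\\
Z_2&=\{z\in vE:\ \lambda(x^jz)=0\text{ for all }j\in J\},
\end{align*}
and put
$$U=\big\{\big(c(1+z_1),\,c(1+z_2)\big):\ c\in\F_q^*,\ z_1\in Z_1,\ z_2\in Z_2\big\}.$$
This is a subgroup because $(vE)^2=0$. It has at least $|Z_1||Z_2|\geq q^{2s-5h}$ elements, while $|E\times E|=q^{4s}$. This gives the bound for the index.

If $F\in\gamma^dU$, then
$$F(t_1)=c(1+z_1),\qquad F(t_2)=cx^d(1+z_2)$$
with $c,z_1,z_2$ as above. Reduction modulo $v$ gives (a).

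Suppose now that $\beta(F)=MB$ with $B\in\cR$. Since $\xi^d\neq1$, part (a) and Lemma \ref{split}(b) show that $F\notin\cR$, so $B\neq0$. By (\ref{degree}),
$$2k+2\deg_xB+1\leq d\leq n-1.$$
Hence $d>2k$ and
$$\deg_xB\leq\lfloor n/2\rfloor-1-k=2s-h-1.$$
Let $i\in I$ be such that $h$ divides $d+i$. Then $2k<d+i\leq n+h-2$, so $d+i\in J$. We evaluate $\lambda$ at $y=x^i\big(F(t_1)-F(t_2)\big)$ in two ways. By (\ref{diff}) we have $y=\theta Mx^iB$, and $\deg_x(x^iB)\leq2s-2$, so
$$\lambda(y)=\rho(x^iB)=0.$$
On the other hand, the definition of $Z_1$ and $Z_2$ and Lemma \ref{modulus}(a) give
$$\lambda(y)=c\big(\lambda(x^i)+\lambda(x^iz_1)-\lambda(x^{d+i})-\lambda(x^{d+i}z_2)\big)=-c\neq0.$$
This contradiction proves (b).
\end{proof}

\begin{prop}\label{refined}
For fixed $q$ and all sufficiently large $n$,
$$g_q(n)\leq n\,q^{n/2+9\sqrt{\log_qn}}.$$
\end{prop}

\begin{proof}
Let $L$ be the field given by Lemma \ref{cft} for
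$$(W_1,U_1,\gamma_1)=(M,U_M,1),\qquad(W_2,U_2,\gamma_2)=(v^2,U,\gamma).$$
Suppose that $L$ has a place of degree $d<n$, with norm $F$. There are three cases.

Assume first that $F$ is prime to $Mv$. This includes the places over $\infty$. Then $F\in U_M$, so $M$ divides $\beta(F)$ by Lemma \ref{short}. But also $F\in\gamma^dU$, which contradicts Lemma \ref{key}(b).

Assume next that $F=\pi_i^f$, so that $fs=d<n$. Then $F$ is prime to $M$, and again $M$ divides $\beta(F)$. This contradicts Lemma \ref{modulus}(b).

Assume finally that $F=P^f$, where $P$ is a monic irreducible factor of $M$ in $\cO$. Then $F$ is prime to $v$, so $F\in\gamma^dU$. The field $\cO/P\cO$ has degree $1$ or $2$ over $\cR/M\cR$, so either $P=M$ or $\deg P=k$. If $P=M$, then $\beta(F)=0$, contrary to Lemma \ref{key}(b). If $\deg P=k$, then $d=fk$, and $f\leq2$ because $3k\geq n$. Lemma \ref{key}(a) gives $P(\tau_2)^f=\big(\xi^kP(\tau_1)\big)^f$, which contradicts Lemma \ref{modulus}(c).

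So $L$ has no places of degree smaller than $n$. The index of $U_M$ is at most $(q^{2k}-1)/(q^k-1)=q^k+1$. By (\ref{param}),
\begin{equation}\label{cover}
[L:K]\leq(q^k+1)\,q^{2s+5h}\leq2q^{n/2+6h}.
\end{equation}
Moreover $\deg(Mv^2)=2k+4s\leq n+2h$. Hence (\ref{genus}) gives
$$g_L\leq(n+2h)\,q^{n/2+6h}.$$
Since $h\leq\sqrt{2\log_qn}+2$ and $6\sqrt2<9$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the prime field. Proposition \ref{refined} covers all large $N$, and Theorem \ref{uniform} covers the finitely many others. So there is a constant $C_p$ such that
$$g_p(N)\leq C_p\,N\,p^{9\sqrt{\log_pN}}\,p^{(N-1)/2}\qquad\text{for all }N\geq2.$$
Now let $q=p^c$ and take $N=c(n-1)+1$. Then $N\leq cn=m$ and $p^{(N-1)/2}=q^{(n-1)/2}$, so the first assertion follows from (\ref{base}). The second follows because $p^{9\sqrt{\log_pm}}=m^{o(1)}$ as $m\to\infty$.
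\end{proof}

\begin{proof}[Proof of Corollary \ref{every}]
The upper bound follows from (\ref{weil}). For the lower bound we use a result of Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite[Proposition 1.4]{EHKPWZ}: a curve of genus $g_0$ over a finite field has, for every integer $g\geq4g_0$, a double cover of genus $g$ defined over the same field.

Fix $\varepsilon>0$ and put
$$n=\lfloor2\log_qg-(2+3\varepsilon)\log_q\log_qg\rfloor.$$
By Theorem \ref{main} we have $g_q(n)=O\big(g(\log_qg)^{-\varepsilon/2}\big)$, so $4g_q(n)\leq g$ for large $g$. Hence some curve of genus $g$ covers a curve with no points of degree smaller than $n$, and so has no such points itself. Thus $\mu_q(g)\geq n$.
\end{proof}

\begin{remark}\label{gap}
Two gaps remain. First, for fixed $q$ we have shown
$$q^{n/2}\ll g_q(n)\leq n^{1+o(1)}q^{n/2},$$
and we do not know which side is closer to the truth. By (\ref{cover}) the degree of our cover is at most $n^{o(1)}q^{n/2}$, and the factor $n$ comes from its conductor. An abelian cover of the line of large degree $D$ has genus $\gg D\log D$ (see \cite{FPS}). To reach $O(q^{n/2})$ one would therefore need either abelian covers of degree $O(q^{n/2}/n)$ or curves of another kind. Second, when $n$ is even and fixed and $q$ runs over the primes, the bounds of (\ref{weil}) and Theorem \ref{uniform} differ by a factor of order $\sqrt q$.
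\end{remark}

\section{Tables}

We illustrate Proposition \ref{simple} for $q=2$ and $n=\ell=2^s-1$. Here $k=(n-1)/2$ and $M=(t^2+t+1)^k$. The cover has degree $D=3n\cdot2^{k-1}$ and no points of degree smaller than $n$. Its genus $g$ is bounded below by (\ref{weil}) and above by $(k+s)D$, which we round up to a power of $2$. For comparison, the bound (\ref{stirpe}) is of order $2^n$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|r|r|c|c|}
\hline
$n$ & $s$ & $k$ & $D$ & genus\\
\hline\hline
31 & 5 & 15 & $93\cdot2^{14}$ & $2^{14}<g<2^{25}$\\
\hline
63 & 6 & 31 & $189\cdot2^{30}$ & $2^{30}<g<2^{43}$\\
\hline
127 & 7 & 63 & $381\cdot2^{62}$ & $2^{62}<g<2^{77}$\\
\hline
255 & 8 & 127 & $765\cdot2^{126}$ & $2^{126}<g<2^{143}$\\
\hline
511 & 9 & 255 & $1533\cdot2^{254}$ & $2^{254}<g<2^{273}$\\
\hline
1023 & 10 & 511 & $3069\cdot2^{510}$ & $2^{510}<g<2^{531}$\\
\hline
\end{tabular}
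\end{center}

\end{document}
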